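\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Ehrhard's inequality for Cauchy-type measures]{From the Poisson Kernel to Ehrhard's Inequality:\\ A Short Proof for Cauchy-Type Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

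\begin{abstract}
Huang, Tang and Wang recently proved an Ehrhard-type inequality for convex sets under the spherical Cauchy-type measures, found its equality cases, and deduced optimal lower deviations for convex functions. We give a short proof of their theorem, equality cases included. The measure of a translated and dilated set solves a linear elliptic equation in a half-space, and the inequality follows from the second derivative test at one point. No rearrangement or convergence of sets is needed.

The argument does not use convexity. It therefore extends the inequality to all measurable sets, with the range of coefficients that Borell obtained for Gaussian measure.
\end{abstract}
\maketitle

\section{Introduction}

The Cauchy distribution on $\R^n$ is the harmonic measure of a half-space, seen from a point at height one. It is the case $\nu=1$ of the Cauchy-type, or Student, measures
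\[
\mathrm d\mu_{n,\nu}(x)=\frac{\Gamma((n+\nu)/2)}{\Gamma(\nu/2)(\nu\pi)^{n/2}}
\Bigl(1+\frac{|x|^2}{\nu}\Bigr)^{-(n+\nu)/2}\dd x,\qquad \nu>0,
\]
whose densities are the Poisson kernels of the extension problem of Caffarelli and Silvestre \cite{CS}. Bakry, Gentil and Scheffer \cite{BGS} used this description to prove sharp Beckner inequalities for $\mu_{n,\nu}$. Here we use it to give a short proof of the main theorem of Huang, Tang and Wang \cite{HTW}, which is Theorem~\ref{main} below.

That theorem was motivated by lower deviations. Paouris and Valettas \cite{PV} showed, by means of Ehrhard's inequality, that the lower tail of a convex function of a Gaussian vector is controlled by its variance. The next two results of \cite{HTW} are the sharp bounds for $\mu_{n,\nu}$. Let $T_\nu$ be the distribution function of $\mu_{1,\nu}$, which is the marginal of $\mu_{n,\nu}$ in every direction. In both statements $X\sim\mu_{n,\nu}$, $Z\sim\mu_{1,\nu}$, and $Y=f(X)$ with $f:\R^n\to\R$ convex. We write $W_2$ for the quadratic Wasserstein distance, $\mathcal L(Y)$ for the law of $Y$, and $\|Y\|_q=(\E|Y|^q)^{1/q}$.

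\begin{theorem}[Mean--variance bound and stability {\cite[Theorem 1.1]{HTW}}]\label{mean}
Assume $\nu>2$ and $0<\Var Y<\infty$. For each $a\in\R$,
\begin{equation}\label{meanbound}
\PP\Bigl(Y\le \E Y-\frac{\E(Z-a)_+}{\sqrt{\Var (Z-a)_+}}\sqrt{\Var Y}\Bigr)\le T_\nu(a),
\end{equation}
with equality exactly when $Y$ has the law of $b+c(Z-a)_+$ for some $b\in\R$, $c>0$. Furthermore, if $\tau<\E Y$ and $\PP(Y\le\tau)=T_\nu(a)$, then
\begin{equation}\label{stability}
W_2^2(\mathcal L(Y),\mathcal L(Y_*))\le\Var Y-\Var Y_*,\qquad
Y_*=\tau+\frac{\E Y-\tau}{\E(Z-a)_+}(Z-a)_+.
\end{equation}
\end{theorem}

\begin{theorem}[Centered-moment bound {\cite[Theorem 1.2]{HTW}}]\label{moment}
Assume $0<q<\nu$ and $0<\|Y-m\|_q<\infty$, where $m$ is the median of $Y$. For each $r>0$,
\begin{equation}\label{momentbound}
\PP\Bigl(Y\le m-\frac{r\|Y-m\|_q}{\|\max(Z,-r)\|_q}\Bigr)\le T_\nu(-r),
\end{equation}
with equality exactly when $Y$ has the law of $m+c\max(Z,-r)$ for some $c>0$.
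\end{theorem}

Both follow quickly from a geometric inequality. Its Gaussian prototype is the concavity of $K\mapsto\Phi^{-1}(\gamma_n(K))$ under Minkowski combinations, where $\gamma_n$ is the standard Gaussian measure and $\Phi$ its marginal distribution function. Ehrhard \cite{Ehrhard} obtained this for convex sets, Lata\l a \cite{Latala} for one convex and one arbitrary set, and Borell \cite{Borell03} in general. Shenfeld and van Handel \cite{SvH} settled the equality cases.

For the Cauchy measure, Byczkowski and \.Zak \cite{BZ} introduced a fiber rearrangement and proved its joint concavity. Byczkowski, Ma\l ecki and \.Zak \cite{BMZ22} treated certain planar rectangles and conjectured the inequality for all convex sets. The following theorem confirms the conjecture. We put $T_\nu^{-1}(0)=-\infty$ and $T_\nu^{-1}(1)=+\infty$. As in \cite{HTW}, a sum with a term $-\infty$ is $-\infty$.

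\begin{theorem}[Ehrhard inequality with equality cases {\cite[Theorem 1.3]{HTW}}]\label{main}
Let $n\ge1$, $\nu>0$, $0<\lambda<1$. All convex sets $A,B\subset\R^n$ satisfy
\begin{equation}\label{ehrhard}
T_\nu^{-1}\bigl(\mu_{n,\nu}((1-\lambda)A+\lambda B)\bigr)\ge
(1-\lambda)T_\nu^{-1}(\mu_{n,\nu}(A))+\lambda T_\nu^{-1}(\mu_{n,\nu}(B)).
\end{equation}
The two sides are equal exactly in the following cases:
\begin{enumerate}
\item $\intr(A+B)=\emptyset$;
\item one set is $\R^n$ and the other has non-empty interior;
\item $\overline A=\overline B$;
\item $\overline A$ and $\overline B$ are half-spaces with the same outer normal.
\end{enumerate}
For convex bodies, equality thus means $A=B$.
\end{theorem}

Case (2) is written ``$A=\R^n$'' in \cite{HTW}. We have made it symmetric and added the proviso that the convention on $-\infty$ requires.

The proof in \cite{HTW} establishes strict joint concavity of the fiber rearrangement, by way of a dilation inequality. It then uses compactness of families of convex sets to minimize a functional over triples, and identifies the minimizers as half-spaces. The equality cases need further work on recession cones and on the closedness of rearranged sums. Byczkowski, Ma\l ecki and \.Zak \cite{BMZ26} have since proved \eqref{ehrhard} for a wider class of radial measures, which we do not treat. They also work with convex sets, through joint concavity and symmetrization. Our proof uses none of these steps, and it gives a stronger statement, which appears to be new. Measurable means Lebesgue measurable, so all convex sets are included.

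\begin{theorem}[Measurable sets]\label{general}
Let $n\ge1$, $\nu>0$, and let $\alpha,\beta>0$ satisfy $|\alpha-\beta|\le1\le\alpha+\beta$. If $A,B,C\subset\R^n$ are measurable and $\alpha A+\beta B\subset C$, then
\begin{equation}\label{borel}
T_\nu^{-1}(\mu_{n,\nu}(C))\ge\alpha T_\nu^{-1}(\mu_{n,\nu}(A))+\beta T_\nu^{-1}(\mu_{n,\nu}(B)).
\end{equation}
Suppose that equality holds, that $\alpha+\beta=1$, and that $A$ and $B$ have measures in $(0,1)$. Then, up to null sets, either $A=B$, or $A$ and $B$ are half-spaces with the same outer normal.
\end{theorem}

The strategy is to extend each set to a function $u(x,y)$ on the upper half-space, the quantile of its Poisson integral multiplied by the height $y$. In the equation for $u$, the Laplacian has coefficient $y^2+u^2$. Accordingly, at a worst counterexample we move three points at speeds given first by their heights and then by their values of $u$. Adding the second derivative inequalities gives a contradiction.

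The model for this is Borell's maximum principle for the heat equation \cite{Borell03}. The triangle condition on the coefficients comes from \cite{Borell08}; see Barthe and Huet \cite{BH} for its use through vectors of prescribed lengths. Moving the points at different speeds is the device behind the concavity maximum principles of Korevaar \cite{Korevaar} and Kennington \cite{Kennington}. Studying equality through the equation for the deficit is the idea of \cite{SvH}, although we do not need their degenerate strong maximum principle. Our own contribution is the pair of identities \eqref{LN} and \eqref{four}, together with the arguments for the boundary and for equality that they permit. We use only calculus and textbook facts about measures and analytic functions.

Section~\ref{sec:extension} contains the two identities. Section~\ref{sec:proof} proves the inequalities \eqref{ehrhard} and \eqref{borel}, and Section~\ref{sec:equality} determines the equality cases. For completeness, Section~\ref{sec:prob} derives Theorems~\ref{mean} and~\ref{moment}.

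\section{The half-space extension and its contact inequality}\label{sec:extension}

Theorems~\ref{main} and~\ref{general} are unaffected by a dilation of the measure. In Sections~\ref{sec:extension}--\ref{sec:equality} we therefore use the probability measure $\mathrm d\mu=\kappa(1+|\xi|^2)^{-(n+\nu)/2}\dd\xi$. Its marginal distribution function $T$ satisfies
\[
T(-t)=1-T(t),\qquad \frac{T''(t)}{T'(t)}=-\frac{(\nu+1)t}{1+t^2}.
\]
Let $\HH=\R^n\times(0,\infty)$, with points $z=(x,y)$. The operators $\nabla$ and $\Delta$ act in all $n+1$ variables. For measurable $K\subset\R^n$ put
\begin{equation}\label{poisson}
U_K(x,y)=\mu\{\xi:x+y\xi\in K\}=\kappa\int_K\frac{y^\nu\dd\xi}{(y^2+|x-\xi|^2)^{(n+\nu)/2}}.
\end{equation}
This function is real analytic on $\HH$, because the integral converges locally uniformly for nearby complex $(x,y)$. It solves the equation of \cite{CS},
\[
LU_K=0,\qquad L=\Delta+\frac{1-\nu}{y}\,\partial_y.
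\]
Indeed, with $r^2=y^2+|x-\xi|^2$ we have $L(y^\nu\phi(r))=y^\nu\bigl(\phi''+(n+\nu+1)\phi'/r\bigr)$, which vanishes for $\phi=r^{-n-\nu}$.

\begin{lemma}[The quantile equation]\label{equation}
For a smooth function $u$ on an open subset of $\HH$, define
\[
Nu=(y^2+u^2)\Delta u-(\nu+1)\Bigl[u\,(|\nabla u|^2-1)+\Bigl(y-\frac{u^2}{y}\Bigr)\partial_yu\Bigr].
\]
Then
\begin{equation}\label{LN}
L\bigl[T(u/y)\bigr]=\frac{T'(u/y)}{y(y^2+u^2)}\,Nu.
\end{equation}
\end{lemma}

\begin{proof}
Put $w=u/y$. Since $yLw=\Delta u-(\nu+1)\partial_yw$, the chain rule gives
\[
\frac{y(y^2+u^2)}{T'(w)}L[T(w)]=(y^2+u^2)\Delta u-(\nu+1)\bigl[(y^2+u^2)\partial_yw+uy^2|\nabla w|^2\bigr].
\]
The last bracket equals
\[
(y+uw)(\partial_yu-w)+u\bigl(|\nabla u|^2-2w\,\partial_yu+w^2\bigr)
=u\,(|\nabla u|^2-1)+(y-uw)\partial_yu.\qedhere
\]
\end{proof}

Call a triple of points $z_i=(x_i,y_i)\in\HH$ \emph{admissible} if
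\[
x_1+x_2+x_3=0\qquad\text{and}\qquad y_i\le y_j+y_k\quad\text{whenever }\{i,j,k\}=\{1,2,3\}.
\]
Let $\Pi$ be the plane $\{a\in\R^3:a_1+a_2+a_3=0\}$.

\begin{lemma}[Contact inequality]\label{contact}
Let $(z_1,z_2,z_3)$ be admissible, and let $u_i$ be smooth near $z_i$. Suppose that $\sum_iu_i(z_i)=0$, and that $\sum_iu_i(z_i')\le0$ for all nearby admissible triples. Then
\[
\sum_iNu_i(z_i)\le0.
\]
If in addition $y_3=y_1+y_2$, every $Nu_i(z_i)$ vanishes, and $u_1(z_1)/y_1\ne u_2(z_2)/y_2$, then $\nabla u_1(z_1)=\nabla u_2(z_2)=(p,0)$ for a unit vector $p\in\R^n$.
\end{lemma}

\begin{proof}
Label the points so that $y_3$ is the largest height. Then $y_3\le y_1+y_2$ is the only triangle inequality that can be tight. For $v\in\R^{n+1}$, let $\bar v$ be $v$ with its last coordinate negated. For $c\in\Pi$ and small $|t|$, the triple
\[
(z_1+tc_1v,\ z_2+tc_2v,\ z_3+tc_3\bar v)
\]
is admissible, since $x_1+x_2+x_3$ and $y_1+y_2-y_3$ do not change. The first derivative test gives $p\in\R^n$ and $\sigma\in\R$ with
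\[
\nabla u_1(z_1)=\nabla u_2(z_2)=(p,\sigma),\qquad\nabla u_3(z_3)=(p,-\sigma).
\]
The second derivative test, summed over an orthonormal basis of vectors $v$, gives
\[
Q(c):=\sum_ic_i^2\,\Delta u_i(z_i)\le0\qquad(c\in\Pi).
\]
We may also decrease $y_3$ alone, so $\sigma\le0$. If $y_3<y_1+y_2$ we may increase it too, and then $\sigma=0$.

Put $a_i=u_i(z_i)$, so that $a\in\Pi$. The heights are the side lengths of a possibly flat triangle in $\R^2$. Writing its edge vectors as $(b_i,c_i)$, we obtain $b,c\in\Pi$ with $b_i^2+c_i^2=y_i^2$. Now add the three expressions $Nu_i(z_i)$. The terms $a_i(|\nabla u_i|^2-1)$ cancel, because the gradients have equal length. Since either $\sigma=0$ or $y_3=y_1+y_2$, what remains is
\begin{equation}\label{four}
\sum_iNu_i(z_i)=Q(a)+Q(b)+Q(c)
+(\nu+1)\,\sigma\Bigl(\frac{a_1^2}{y_1}+\frac{a_2^2}{y_2}-\frac{(a_1+a_2)^2}{y_1+y_2}\Bigr).
\end{equation}
The last parenthesis equals $\frac{y_1y_2}{y_1+y_2}\bigl(\frac{a_1}{y_1}-\frac{a_2}{y_2}\bigr)^2$. Thus all four terms are non-positive.

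Under the additional hypotheses, take $b=(y_1,y_2,-y_3)$ and $c=0$. All four terms vanish, so $\sigma=0$ and $Q(a)=Q(b)=0$. The vectors $a,b$ span $\Pi$ and $Q$ is semidefinite there, so $Q=0$ on $\Pi$. In particular $\Delta u_i(z_i)+\Delta u_j(z_j)=0$ for $i\ne j$, and all three Laplacians vanish. The equations $Nu_i(z_i)=0$ now read $a_i(|p|^2-1)=0$, and $a\ne0$.
\end{proof}

\section{A maximum principle proof of Theorem~\ref{main}}\label{sec:proof}

We prove the inequality in a form that treats the three sets alike.

\begin{proposition}\label{three}
Let $K_1,K_2,K_3\subset\R^n$ be measurable, with $0\notin K_1+K_2+K_3$. For every admissible triple and every $a\in\Pi$, there is an index $i$ with $U_{K_i}(z_i)\le T(a_i/y_i)$.
\end{proposition}

Suppose that this fails. By inner regularity we may take the $K_i$ compact. Write $U_i=U_{K_i}$ and $\psi(y)=1+y^{\nu/2}$, so that $L\psi=-\frac{\nu^2}{4}y^{\nu/2-2}<0$. Then
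\begin{equation}\label{eps}
\varepsilon:=\sup\ \min_{i}\frac{U_i(z_i)-T(a_i/y_i)}{\psi(y_i)}\in(0,1],
\end{equation}
where the supremum is over admissible triples and $a\in\Pi$.

\subsection{Existence of a maximizer}
Take a maximizing sequence along which
\begin{equation}\label{gap}
U_i(z_i)-T(a_i/y_i)\ge\tfrac\varepsilon2\,\psi(y_i)\ge\tfrac\varepsilon2,\qquad i=1,2,3.
\end{equation}
The heights are bounded, since the left side is at most $1$. Choose $R$ with $\mu\{|\xi|\ge R\}<\varepsilon/2$. As $U_i(z_i)\ge\varepsilon/2$ and $T(a_i/y_i)\le1-\varepsilon/2$, we have
\begin{equation}\label{bounds}
\dist(x_i,K_i)\le Ry_i,\qquad a_i\le Ry_i.
\end{equation}
Hence the $x_i$ are bounded, and so are the $a_i$, whose sum is zero. Pass to a convergent subsequence, and let $x_i,y_i,a_i$ now denote the limits. It suffices to show that all $y_i>0$.

Suppose that $y_1=0$, say. Then $x_1\in K_1$ and $a_1\le0$ by \eqref{bounds}, and $y_2=y_3=:y$ by the triangle inequalities. If $y=0$, then $x_i\in K_i$ for every $i$, contrary to $0\notin K_1+K_2+K_3$. If $y>0$, then \eqref{gap} and $a_2+a_3\ge0$ give
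\[
U_2(x_2,y)+U_3(x_3,y)>T(a_2/y)+T(a_3/y)\ge1.
\]
Since $\mu$ is even, some $\xi$ satisfies both $x_2+y\xi\in K_2$ and $x_3-y\xi\in K_3$. These two points and $x_1\in K_1$ add up to $0$, again a contradiction. So the supremum is attained.

\subsection{The contradiction at a maximizer}
Let $(z_1,z_2,z_3)$ and $a$ attain \eqref{eps}, and put $V_i=U_i-\varepsilon\psi$. Then $T(a_i/y_i)\le V_i(z_i)<1$. Hence $u_i=y\,T^{-1}(V_i)$ is smooth near $z_i$, and
\[
\sum_iu_i(z_i)\ge\sum_ia_i=0.
\]
On the other hand, $\sum_iu_i(z_i')\le0$ at every admissible triple where the $u_i$ are defined. Otherwise we could choose $a'\in\Pi$ with $a_i'<u_i(z_i')$ for all $i$, and the three quotients in \eqref{eps} would exceed $\varepsilon$. Lemma~\ref{contact} therefore gives $\sum_iNu_i(z_i)\le0$. But $LV_i=-\varepsilon L\psi>0$, so $Nu_i>0$ for each $i$ by Lemma~\ref{equation}. This proves Proposition~\ref{three}.\qed

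\subsection{Proof of \texorpdfstring{\eqref{ehrhard} and \eqref{borel}}{the inequalities}}
We may assume $\mu(A),\mu(B)>0$. Let $o=(0,1)\in\HH$, and take
\begin{equation}\label{choice}
K_1=\alpha A,\quad K_2=\beta B,\quad K_3=-(\R^n\setminus C),\qquad (z_1,z_2,z_3)=(\alpha o,\beta o,o).
\end{equation}
Then $0\notin K_1+K_2+K_3$, the triple is admissible, and the values $U_{K_i}(z_i)$ are $\mu(A)$, $\mu(B)$ and $1-\mu(C)$. For real $s<T^{-1}(\mu(A))$ and $t<T^{-1}(\mu(B))$, apply Proposition~\ref{three} with $a=(\alpha s,\beta t,-\alpha s-\beta t)$. The index can only be $i=3$, which means $\mu(C)\ge T(\alpha s+\beta t)$. Taking the supremum over $s$ and $t$ proves \eqref{borel}, and \eqref{ehrhard} is a special case.\qed

\section{Equality characterization}\label{sec:equality}

\begin{proof}[Proof of the equality statement in Theorem~\ref{general}]
Equality forces $0<\mu(C)<1$. For any set $K$ with $0<\mu(K)<1$, the function $u_K=y\,T^{-1}(U_K)$ is real analytic on $\HH$, and $Nu_K=0$ by Lemma~\ref{equation}. The sets in \eqref{choice} satisfy
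\[
u_{K_1}(\alpha z)=\alpha u_A(z),\qquad u_{K_2}(\beta z)=\beta u_B(z),\qquad u_{K_3}(-x,y)=-u_C(x,y).
\]
Proposition~\ref{three} says that $\sum_iu_{K_i}(z_i)\le0$ on admissible triples, and by assumption the sum vanishes at $(\alpha o,\beta o,o)$. In particular,
\begin{equation}\label{twopoint}
\alpha u_A(z)+\beta u_B(z')\le u_C(\alpha z+\beta z'),\qquad z,z'\in\HH,
\end{equation}
with equality at $z=z'=o$.

\medskip
\noindent\textbf{Case 1: $\mu(A)\ne\mu(B)$.}
The second part of Lemma~\ref{contact} gives $\nabla u_A(o)=\nabla u_B(o)=(p,0)$ with $|p|=1$. Let $\ell(\xi)=u_A(o)+\ip p\xi$ and $H=\{\ell\ge0\}$. Then $u_H(x,y)=\ell(x)$, so $U_A$ and $U_H$ have the same value and gradient at $o$. Differentiating \eqref{poisson} shows that, for every $K$,
\[
\bigl(\nabla_xU_K,\ \nu U_K-\partial_yU_K\bigr)(o)=(n+\nu)\int_K\frac{(\xi,1)}{1+|\xi|^2}\dd\mu(\xi).
\]
Consequently
\[
\int_{\R^n}(\mathbf 1_H-\mathbf 1_A)\,\frac{\ell(\xi)}{1+|\xi|^2}\dd\mu(\xi)=0.
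\]
The integrand is non-negative, so $A=H$ up to a null set. The same argument applies to $B$, with the same $p$.

\medskip
\noindent\textbf{Case 2: $\mu(A)=\mu(B)$.}
Put
\[
u=\alpha u_A+\beta u_B,\qquad h=u_A-u_B,\qquad d=u_C-u\ge0.
\]
Both $h$ and $d$ vanish at $o$. Applying \eqref{twopoint} to the points $z+\beta v$ and $z-\alpha v$ gives
\[
\alpha\beta\ip{\nabla h(z)}{v}\le d(z)+O(|v|^2),
\]
uniformly for $z$ near $o$ and small $v$. Taking $v$ to be a small fixed multiple of $\nabla h(z)$, we get
\begin{equation}\label{gradient}
|\nabla h|^2=O(d)\quad\text{near }o.
\end{equation}

We claim that $d$ vanishes near $o$. If not, let $P$ be the first non-zero homogeneous term of its Taylor series at $o$. Then $P\ge0$, and its degree $k$ is at least $2$. With $r=|z-o|$, \eqref{gradient} and $h(o)=0$ give $h^2+|\nabla h|^2=O(r^k)$. The three functions
\[
u_A=u+\beta h,\qquad u_B=u-\alpha h,\qquad u_C=u+d
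\]
solve $N\phi=0$, an equation of the form $\Delta\phi=G(y,\phi,\nabla\phi)$ with $G$ smooth. Expand $G$ about $(y,u,\nabla u)$. In $\Delta d=\Delta u_C-\alpha\Delta u_A-\beta\Delta u_B$, the terms of order zero and the terms linear in $(h,\nabla h)$ cancel. Thus
\[
\Delta d=O\bigl(d+|\nabla d|+h^2+|\nabla h|^2\bigr)=O(r^{k-1}).
\]
Comparing terms of degree $k-2$ gives $\Delta P=0$. By the mean value property, a non-negative harmonic polynomial that vanishes at a point is zero. This contradiction proves the claim.

By \eqref{gradient}, $h$ vanishes near $o$, hence on all of $\HH$ by analyticity. So $U_A=U_B$. Since $U_K(\cdot,y)\to\mathbf 1_K$ in $L^1_{\rm loc}$ as $y\downarrow0$, we conclude that $A=B$ up to a null set.
\end{proof}

\begin{proof}[Proof of the equality statement in Theorem~\ref{main}]
Let $C=(1-\lambda)A+\lambda B$. A convex set has null boundary. It is null exactly when its interior is empty, and it has full measure only if it is $\R^n$.

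If $A$ or $B$ is null, equality means that $\intr C=\emptyset$. This is (1), because the affine hulls of $C$ and $A+B$ have the same dimension. Here (3) implies (1), while (2) and (4) cannot occur. If neither set is null and one has full measure, we are in case (2), and both sides of \eqref{ehrhard} are $+\infty$.

Finally, let both measures lie in $(0,1)$. Convex sets of positive measure that agree almost everywhere have the same closure, so by Theorem~\ref{general} equality implies (3) or (4). Conversely, in case (3) we have $\overline C=\overline A=\overline B$. In case (4), equality follows from $T^{-1}(\mu\{\xi:\ip\xi e\le s\})=s$ for unit vectors $e$.
\end{proof}

\section{Lower deviations of convex observables}\label{sec:prob}

This section follows \cite[Section 5]{HTW}, with some shortcuts. Let
\[
g(s)=\min\{t:\PP(Y\le t)\ge T_\nu(s)\},\qquad s\in\R.
\]
This function is finite and non-decreasing, $g(Z)$ has the law of $Y$, and
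\begin{equation}\label{quantile}
g(s)\le t\iff\PP(Y\le t)\ge T_\nu(s)\iff s\le T_\nu^{-1}(\mu_{n,\nu}\{f\le t\}).
\end{equation}
By \eqref{ehrhard} for the sublevel sets of $f$, the epigraph of $g$ is convex. We may thus assume that $Y=g(Z)$ with $g$ convex, and in particular continuous.

\subsection{The mean--variance bound}
\begin{proof}[Proof of Theorem~\ref{mean}]
Suppose that $\tau<\E Y$ and $\PP(Y\le\tau)\ge T_\nu(a)$, so that $g(a)\le\tau$. Write the variable in \eqref{stability} as $Y_*=g_*(Z)$, and note that $\E Y_*=\E Y$. The difference $g-g_*$ is non-positive on $(-\infty,a]$, is convex on $[a,\infty)$, and has mean zero. So either it vanishes identically, or $\{g\le g_*\}$ is a half-line $(-\infty,s_0]$. In both cases $(g-g_*)(g_*-g_*(s_0))\ge0$ for some $s_0$. Hence $\operatorname{Cov}(Y-Y_*,Y_*)\ge0$, that is,
\begin{equation}\label{pythagoras}
\E(Y-Y_*)^2\le\Var Y-\Var Y_*.
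\end{equation}
This implies \eqref{stability}.

Now let $\tau$ be the threshold in \eqref{meanbound}, for which $\Var Y_*=\Var Y$. If $\PP(Y\le\tau)\ge T_\nu(a)$, then \eqref{pythagoras} shows that $Y$ has the form $b+c(Z-a)_+$. For every variable of this form, the threshold is $b$ and the probability is exactly $T_\nu(a)$. This proves both the bound and its equality cases.
\end{proof}

\subsection{The centered-moment bound}
\begin{proof}[Proof of Theorem~\ref{moment}]
Since $g$ is continuous and non-decreasing, $m=g(0)$. Put $c=\|Y-m\|_q/\|\max(Z,-r)\|_q$, and suppose that $\PP(Y\le m-cr)\ge T_\nu(-r)$. Then $g(-r)\le m-cr$ by \eqref{quantile}. Monotonicity and convexity give
\[
g(s)-m\le c\max(s,-r)\le0\quad(s\le0),\qquad g(s)-m\ge cs\quad(s\ge0).
\]
As $g(Z)-m$ and $c\max(Z,-r)$ have the same finite absolute moment of order $q$, they coincide almost surely. For every variable of the form $m+c\max(Z,-r)$, the probability in \eqref{momentbound} is exactly $T_\nu(-r)$.
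\end{proof}

\begin{remark}[The Gaussian limit]
As $\nu\to\infty$, we have $\mu_{n,\nu}\to\gamma_n$ in total variation, so \eqref{borel} yields Borell's inequality \cite{Borell03,Borell08} for two arbitrary measurable sets. The proofs in this section then apply unchanged with $\gamma_n$ and $\Phi$ in place of $\mu_{n,\nu}$ and $T_\nu$. They give the Gaussian bounds of \cite[Corollary 6.1]{HTW}.
\end{remark}

\end{document}
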